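\documentclass[12pt,letterpaper,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Diameter Growth of $\mathrm{U}(2^N)$ under Cliff Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Zheng recently determined the exponential growth rate of the diameter of $\U(2^N)$ under Nielsen's cliff metrics, and showed that Haar-typical unitaries attain this rate. We give a short proof of their theorem. It rests on one recursive inequality, which shows that a small cliff ball lies very close to a linear space of matrices of dimension $2^{o(N)}$. The proof treats finite and infinite penalties together and gives an explicit error term.
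\end{abstract}

\section{Introduction}

Nielsen \cite{Nielsen} proposed to measure the complexity of an $N$-qubit unitary operator by its distance from the identity in a right-invariant metric on $\U(2^N)$. The largest possible complexity is then the diameter of the group. The basic examples are the cliff metrics, which were related to approximate gate complexity by Nielsen, Dowling, Gu and Doherty \cite{NDGD}. This paper gives a short derivation of the growth rate of their diameters.

Let $\sigma_0$ be the $2\times2$ identity matrix and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The \emph{generalized Pauli matrices}
\[
\tilde\sigma_I=-\sqrt{-1}\,\sigma_{i_1}\otimes\cdots\otimes\sigma_{i_N},\qquad I=(i_1,\ldots,i_N)\in\{0,1,2,3\}^N,
\]
form a basis of $\mathfrak u(2^N)$, and we say that $\tilde\sigma_I$ has \emph{weight} $w$ if $I$ has $w$ nonzero entries. In the \emph{cliff metric} with penalty $q>1$, these matrices are orthogonal, those of weight at most two have length $1$, and the others have length $\sqrt q$. Forbidding the directions of weight three or more gives the \emph{infinite-cliff metric}, which we regard as the case $q=\infty$. We write $d_q$ for the distance, $\mu$ for the Haar probability measure, and
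\[
B_q(L):=\{x\in\U(2^N)\mid d_q(\Id,x)<L\}.
\]

Brown \cite{BrownLower,BrownPoly} obtained the lower bound $\min\{\sqrt q,2^N\}$ for the diameter, up to subexponential factors, and conjectured that the exponent is sharp for $q=\infty$. Fang \cite{FangFixed,FangVariable} estimated the measure of cliff balls through Jacobi fields, and refuted the conjecture with the lower bound $2^{4N/3-o(N)}$. The exact rate was then found by Liu and Zheng.

\begin{theorem}[Liu--Zheng \cite{LZ}]\label{thm:main}
The following hold as $N\to\infty$.
\begin{enumerate}
\item[(1)] If $q=2^{\lambda N}$ with $\lambda>0$ fixed, then
\[
\frac1N\log_2\diam(\U(2^N),d_q)\longrightarrow\min\{\lambda/2,2\},
\]
and $\mu(B_q(2^{\eta N}))\to0$ whenever $\eta<\min\{\lambda/2,2\}$.
\item[(2)] For $q=\infty$,
\[
\frac1N\log_2\diam(\U(2^N),d_\infty)\longrightarrow2,
\]
and $\mu(B_\infty(2^{\eta N}))\to0$ whenever $\eta<2$.
\end{enumerate}
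\end{theorem}

We prove both parts at once, in the following quantitative form.

\begin{theorem}\label{thm:uniform}
There are absolute constants $C$ and $N_0$ such that, for all $N\ge N_0$ and all $q\in(1,\infty]$, the radius
\[
L:=\min\Bigl\{\tfrac18\sqrt q,\ 4^Ne^{-5\sqrt{N\ln N}}\Bigr\}
\]
satisfies
\[
\mu(B_q(L))\le e^{-4^N/9}
\qquad\text{and}\qquad
L\le\diam(\U(2^N),d_q)\le\min\{\pi\sqrt q,\ C4^N\}.
\]
\end{theorem}

We keep the outer plan of \cite{LZ}: cut a curve into short arcs, count the possible arcs up to a small error, and compare the count with the Haar measure of a Frobenius ball. Counting arguments of this kind appear earlier for circuits in \cite{Knill} and for time-dependent Hamiltonians in \cite{PQSV,BarthelLu}.

The simplification is in the count. Liu and Zheng construct a net. They replace the curve by a horizontal one, expand each arc in a Dyson series, round its coefficients, and restore unitarity by a singular value decomposition. We construct no approximating curve or unitary. Instead we bound the distance from a small cliff ball to the linear span of the $k$-fold products of low-weight matrices. This distance obeys a one-step recursion in $k$, in which the penalized directions contribute only an additive term (Lemma~\ref{lem:recursion}). The recursion is the Picard iteration behind the Dyson series, applied to a number in place of a matrix. The count then follows by cutting a cube into smaller cubes, the usual passage from linear approximation to metric entropy. A single matrix norm suffices, and a classical moment bound for the trace replaces the covering-number estimates for the unitary group used in \cite{LZ}.

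We quote two substantial results, both classical: Schur--Weyl duality and, for the upper bound only, the exact synthesis of unitaries from two-qubit gates. Section~2 fixes the notation and proves the upper bound. Section~3 contains the covering estimate, and Section~4 deduces the two theorems.

\section{Preliminaries}

Throughout, $N\ge3$, $D=2^N$ and $q\in(1,\infty]$, with the convention $1/\sqrt\infty=0$.

\subsection{The Frobenius norm and Haar measure}

We give $M_D(\mathbb C)$ the Euclidean norm $\|A\|:=(D^{-1}\tr A^\dagger A)^{1/2}$, and write $\diam_F$ for diameters in this norm. Unitary matrices have norm $1$, and multiplying by one on either side preserves the norm. Hence $\|xy-x'y'\|\le\|x-x'\|+\|y-y'\|$ for unitary $x,x',y,y'$, that is,
\begin{equation}\label{eq:product}
\diam_F(EE')\le\diam_F E+\diam_F E'\qquad\text{for }E,E'\subseteq\U(D).
\end{equation}

The next lemma is a standard consequence of the trace moments studied in \cite{DS,Rains}. Such moments are also used for complexity lower bounds in \cite{BCHKP}.

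\begin{lemma}\label{lem:haar}
A subset of $\U(D)$ with $\diam_F\le1$ has outer Haar measure at most $2e^{-D^2/8}$.
\end{lemma}

\begin{proof}
By orthogonality of characters, $\int|\tr x|^{2n}\dd\mu(x)$ is the dimension of the space of linear operators on $(\mathbb C^D)^{\otimes n}$ that commute with $x^{\otimes n}$ for all $x\in\U(D)$. Schur--Weyl duality \cite[Section~4.2]{GW} states that this space is spanned by the $n!$ permutations of the tensor factors. So the integral is at most $n!$, and
\[
\int e^{|\tr x|^2/2}\dd\mu(x)\le\sum_{n\ge0}2^{-n}=2.
\]
After a translation, the given set contains $\Id$. Each of its points $x$ then satisfies $2-2D^{-1}\operatorname{Re}\tr x=\|x-\Id\|^2\le1$, so $|\tr x|\ge D/2$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Cliff metrics}

The matrices $\tilde\sigma_I$ are unitary and orthonormal. Let $\cH\subseteq\mathfrak u(D)$ be the real span of those of weight at most two. It contains $-\sqrt{-1}\,\Id$ and has dimension
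\[
b:=1+3N+9\binom N2\le5N^2.
\]
For $X=\sum_I u_I\tilde\sigma_I\in\cH$ and $A\in M_D(\mathbb C)$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:mult}
\|XA\|\le\sum_I|u_I|\,\|A\|\le\sqrt b\,\|X\|\,\|A\|.
\end{equation}

A Lipschitz curve $\gamma:[0,1]\to\U(D)$ satisfies $\dot\gamma=(X+Y)\gamma$ almost everywhere, where $X(t)\in\cH$ and $Y(t)\in\mathfrak u(D)$ is orthogonal to $\cH$. Its length is
\[
l_q(\gamma):=\int_0^1\bigl(\|X\|^2+q\|Y\|^2\bigr)^{1/2}\dd t.
\]
When $q=\infty$, only curves with $Y=0$ are allowed, and the second term is omitted. The distance $d_q(x,y)$ is the infimum of the lengths of curves from $x$ to $y$, and it is right-invariant. In all cases
\begin{equation}\label{eq:budget}
\int_0^1\|X\|\dd t\le l_q(\gamma),\qquad \int_0^1\|Y\|\dd t\le\frac{l_q(\gamma)}{\sqrt q}.
\end{equation}
If $\gamma$ starts at $\Id$ and has length less than $m\delta$, where $m$ is a positive integer, choose $0=t_0\le\cdots\le t_m=1$ cutting it into arcs of equal length. Then $\gamma(1)$ is the product of the $m$ increments $\gamma(t_j)\gamma(t_{j-1})^{-1}\in B_q(\delta)$. Thus
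\begin{equation}\label{eq:subdivide}
B_q(m\delta)\subseteq\{x_m\cdots x_1\mid x_1,\ldots,x_m\in B_q(\delta)\}.
\end{equation}

\subsection{Gate synthesis and the upper bound}

A \emph{two-qubit gate} is a unitary of the form $W\otimes\Id$ with $W\in\U(4)$, up to a reordering of the tensor factors. We use the following synthesis theorem \cite{VMS,SBM}: \emph{there is an absolute constant $C_0$ such that every element of $\U(2^N)$ is a product of at most $C_04^N$ two-qubit gates.} For Theorem~\ref{thm:main}, Knill's earlier bound $O(N4^N)$ \cite{Knill} would serve equally well. The resulting estimate is well known; see \cite{BrownPoly,LZ}.

\begin{lemma}\label{lem:upper}
We have $\diam(\U(D),d_q)\le\min\{\pi\sqrt q,\ \pi C_04^N\}$.
\end{lemma}

\begin{proof}
By right invariance it is enough to bound $d_q(\Id,x)$. Write $x=e^Z$, where $Z\in\mathfrak u(D)$ has eigenvalues of modulus at most $\pi$, so that $\|Z\|\le\pi$. For finite $q$, the curve $e^{tZ}$ has length at most $\pi\sqrt q$. If $x=W\otimes\Id$ is a two-qubit gate, we may take $Z=(\log W)\otimes\Id\in\cH$, and then the length is at most $\pi$ for every $q$. Since $d_q(\Id,xy)\le d_q(\Id,x)+d_q(\Id,y)$, the synthesis theorem gives the second bound.
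\end{proof}

\section{Covering estimates for cliff balls}

Let $V_0:=\mathbb C\,\Id$, and for $k\ge1$ let $V_k\subseteq M_D(\mathbb C)$ be the complex span of all products of $k$ elements of $\cH$. Then
\[
\Id\in V_k,\qquad \cH V_k\subseteq V_{k+1},\qquad \dim_{\mathbb C}V_k\le b^k.
\]
The distance $p_k(A):=\min_{v\in V_k}\|A-v\|$ is a seminorm, and $p_k(A)\le\|A\|$. The main step is to show that $p_k$ is very small on a small cliff ball.

\begin{lemma}\label{lem:recursion}
Let $\delta>0$ satisfy $h:=\sqrt b\,\delta\le\frac12$. Then
\[
p_k(x)\le h^k+\frac{2\delta}{\sqrt q}\qquad\text{for all }x\in B_q(\delta)\text{ and }k\ge0.
\]
\end{lemma}

\begin{proof}
Put $a_k:=\sup_{x\in B_q(\delta)}p_k(x)$, so that $a_0\le1$, and let $k\ge1$. If $X\in\cH$ and $v\in V_{k-1}$, then $Xv\in V_k$. Applying \eqref{eq:mult} to $X(A-v)$ and minimizing over $v$ gives
\[
p_k(XA)\le\sqrt b\,\|X\|\,p_{k-1}(A).
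\]
Now join $\Id$ to $x\in B_q(\delta)$ by a curve $\gamma$ of length less than $\delta$. The whole curve lies in $B_q(\delta)$, and $x=\Id+\int_0^1(X\gamma+Y\gamma)\dd t$. Since $p_k(\Id)=0$ and $\|Y\gamma\|=\|Y\|$, the bounds \eqref{eq:budget} give
\[
p_k(x)\le\int_0^1\bigl(\sqrt b\,\|X\|\,a_{k-1}+\|Y\|\bigr)\dd t\le h\,a_{k-1}+\frac{\delta}{\sqrt q}.
\]
Hence $a_k\le ha_{k-1}+\delta/\sqrt q$, and the lemma follows by induction because $h\le\frac12$.
\end{proof}

A point of $B_q(\delta)$ is therefore almost determined by its projection to $V_k$, and it remains to count projections.

\begin{proposition}\label{prop:cover}
Let $1\le k\le N$ and $m\ge1$ be integers, and set $\delta:=b^{-1/2}D^{-3/k}$. Then $B_q(m\delta)$ is covered by at most $(2D^4)^{2mb^k}$ subsets of $\U(D)$, each with
\[
\diam_F\le4m\Bigl(D^{-3}+\frac{\delta}{\sqrt q}\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:subdivide} and \eqref{eq:product}, a cover of $B_q(\delta)$ yields a cover of $B_q(m\delta)$ by taking all $m$-fold products of its sets. So we may assume $m=1$.

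Let $P$ be the orthogonal projection onto $V_k$, and identify $V_k$ isometrically with $\mathbb R^n$, where $n\le\min\{2b^k,2D^2\}$. Then $P$ maps $\U(D)$ into $[-1,1]^n$. Cut this cube into $(2D^4)^n$ cubes of side $D^{-4}$, each of diameter $\sqrt n\,D^{-4}\le2D^{-3}$. Sort the points $x\in B_q(\delta)$ by the cube that contains $Px$. Lemma~\ref{lem:recursion} applies with $h=D^{-3/k}\le\frac18$, so two points $x,y$ of the same class satisfy
\[
\|x-y\|\le p_k(x)+\|Px-Py\|+p_k(y)\le4D^{-3}+\frac{4\delta}{\sqrt q}.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
All asymptotic estimates below are as $N\to\infty$ and are uniform in $q$. Put $s:=\sqrt{N\ln N}$, and apply Proposition~\ref{prop:cover} with
\[
k:=\bigl\lceil\sqrt{N/\ln N}\,\bigr\rceil,\qquad \delta:=b^{-1/2}D^{-3/k},\qquad m:=\lceil L/\delta\rceil,
\]
so that $L\le m\delta\le L+\delta$. Since $b\le5N^2$,
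\[
\ln\frac{b^k}{\delta}=\Bigl(k+\frac12\Bigr)\ln b+\frac Nk\ln8\le\bigl(2+\ln8+o(1)\bigr)s.
\]
As $2+\ln8<4.1$ and $L+\delta\le D^2e^{-5s}+1$, for large $N$ we get
\begin{equation}\label{eq:count}
mb^k\le(L+\delta)\frac{b^k}{\delta}\le D^2e^{-s/2}.
\end{equation}
In particular $m\le D^2$. Using $L\le\sqrt q/8$ and $\delta\to0$, we see that for large $N$ the covering sets have
\[
\diam_F\le\frac{4m}{D^3}+\frac{4(L+\delta)}{\sqrt q}\le\frac4D+\frac12+4\delta\le1.
\]
By \eqref{eq:count}, the logarithm of their number is at most $2D^2e^{-s/2}\ln(2D^4)=o(D^2)$. Lemma~\ref{lem:haar} now gives, for large $N$,
\[
\mu(B_q(L))\le2\exp\bigl(o(D^2)-D^2/8\bigr)\le e^{-D^2/9}.
\]
Thus some point lies outside $B_q(L)$, and the diameter is at least $L$. The upper bound is Lemma~\ref{lem:upper}, with $C=\pi C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:=\min\{\lambda/2,2\}$ in case~(1) and $\rho:=2$ in case~(2). Both bounds on the diameter in Theorem~\ref{thm:uniform} equal $2^{\rho N+o(N)}$, which gives the two limits. If $\eta<\rho$, then $2^{\eta N}\le L$ for large $N$, and so $\mu(B_q(2^{\eta N}))\le e^{-4^N/9}\to0$.
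\end{proof}

\end{document}
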